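\documentclass[11pt]{article}
\usepackage[hmargin=1.25in,vmargin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\vol}{vol}
\newcommand{\EMPH}[1]{\textbf{\emph{#1}}}

\title{Sinking Graphs on the Sphere Without Springs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
A triangulation of the sphere is \emph{sinkable} if its vertices can slide along longitudes into the southern hemisphere without creating a crossing. Erickson and Howard [SoCG 2025] expressed sinkability as a linear program and proved that every optimal solution collapses every downward-pointing face. Their proof redraws clusters of collapsed faces using Floater's version of Tutte's spring theorem. We give a short proof that uses no graph-drawing theorem, only a telescoping identity for $3\times3$ determinants and a monotone iteration. We also show that the associated linear system is non-singular whenever the triangulation is sinkable, as Erickson and Howard conjectured. Their $O(n^{\omega/2})$-time sinking algorithm therefore needs no non-singularity assumption.
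\end{abstract}

% ----------------------------------------------------------------------
\section{Introduction}

To \emph{morph} a triangulation of the sphere is to move its vertices continuously, drawing each edge as a shortest path, so that no crossing ever appears. Cairns~\cite{cairns} proved in 1944 that any two isomorphic triangulations are joined by a morph, and Cerf~\cite{cerf} recently announced a proof of Cairns's conjecture on the topology of the space of all such triangulations. Efficient algorithms are much better understood in the plane. A natural strategy on the sphere is therefore to push the triangulation along longitudes into the southern hemisphere, where central projection turns it into a planar one. Triangulations for which this is possible are called \EMPH{sinkable}.

\subsection{Which Triangulations Sink?}

Awartani and Henderson~\cite{ah} showed that some triangulations are not sinkable. They also showed that a triangulation is sinkable if its faces can be shelled from north to south; their construction visits the faces in order and flattens each one that points down. Kobourov and Landis~\cite{kl} used longitudinal motion to morph Delaunay triangulations.

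Erickson and Howard~\cite{eh} found an exact characterization. A triangulation is sinkable if and only if a certain linear program, whose variables are the heights of the vertices, is feasible. Their central theorem about sinking \cite[Theorem~5.3]{eh} identifies the optimal basis of this program: \emph{at an optimum, every face that points down is flat}, whether or not a shelling exists. The linear program thus reduces to a sparse linear system, which can be solved in $O(n^{\omega/2})$ time if it is non-singular.

Their proof, the only earlier one we know, improves any solution that has a non-flat down-face. It sorts the vertices into several types, groups the flat faces into collinear ``bars'', opens each bar into a thin trapezoid, and redraws the inside of each trapezoid in its own projection plane. The redrawing step needs a degenerate version of a theorem on convex drawings with prescribed $x$-coordinates~\cite{cgt,kleist}, which in turn rests on the spring theorem of Tutte and Floater~\cite{tutte,floater}.

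\subsection{Our Results}

We reprove the optimal-basis theorem, in full generality, from elementary linear algebra. The idea is to ignore the faces that point up. We repeatedly raise each vertex to the far edge of the down-face above it, and in the limit every down-face is flat. It remains to check that no up-face is inverted in the limit. If one were, a certain sum over all faces would be positive, but that sum telescopes to zero.

Section~\ref{S:background} fixes notation, and Section~\ref{S:basis} contains the proof. Section~\ref{S:sink} derives the sinking algorithm and removes its non-singularity assumption, settling \cite[Conjecture~7.4]{eh}. The only outside result we use is a sparse linear solver, and we need it only for the running time. We do not revisit the separate results of~\cite{eh} on shellable rotations.

The linear program, the linear system, and Lemma~\ref{L:sink} are due to Erickson and Howard, and the idea of flattening down-faces is due to Awartani and Henderson. Our other tools have classical relatives. The monotone iteration belongs to the least-element theory of linear inequalities~\cite{cv}, and our non-singularity argument is the usual one for diagonally dominant matrices~\cite{bp}. Each term in our sum is, up to a constant factor and sign, a mixed area of triangles written in terms of support numbers~\cite{bg,fi}. Testing such an identity against a truncated vector is a standard way to prove maximum principles, and other global sums rule out folds in known proofs of Tutte's theorem~\cite{cdv,ggt}. What we believe is new is Lemma~\ref{L:up} and its derivation from Lemma~\ref{L:identity}.

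% ----------------------------------------------------------------------
\section{Background and Preliminary Results}
\label{S:background}

\subsection{Cartography}

We work in the setting of~\cite{eh}. Let $\Gamma$ be a triangulation of the unit sphere with $n\ge4$ vertices whose edges are great-circular arcs shorter than $\pi$. We assume that $\Gamma$ is \EMPH{generic}: no three vertices lie on a great circle, and no two lie on a great circle through the poles $(0,0,\pm1)$. The poles then lie inside two faces, the \EMPH{north face} and the \EMPH{south face}, which as in~\cite{eh} we take to be distinct.\footnote{If one face contains both poles, sinking is trivial. The rest of $\Gamma$ then lies in a convex triangle that misses both poles, so some linear function of $x$ and $y$ is positive at every vertex. Subtracting a growing multiple of that function from $z$ sinks $\Gamma$.}

We write each face as a triple $(i,j,k)$ in counterclockwise order, so that the face lies to the left of each of its directed edges. Every edge spans less than $\pi$ in longitude. The boundary of a polar face winds once around the $z$-axis, so all three edges of the north face run east, and all three edges of the south face run west.

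The boundary of a non-polar face does not wind around the axis. One of its edges, the \EMPH{base}, therefore runs opposite to the other two and crosses the longitude of the opposite vertex, the \EMPH{apex}. The face is an \EMPH{up-face} if the apex is north of the base, in which case the base runs east. Otherwise it is a \EMPH{down-face}, and the base runs west.

The face immediately north of a vertex $i$ is the north face if $i$ lies on that face, and otherwise it is a down-face with apex $i$. The same holds to the south. Hence:
\begin{quote}
$(*)$\quad Vertices of the north face are apexes of no down-face, and every other vertex is the apex of exactly one. The same is true of the south face and up-faces.
\end{quote}

\subsection{Coordinates}

Represent each vertex $i$ by any positive multiple $(x_i,y_i,z^\circ_i)$ of its position. Moving the vertex along its longitude amounts to changing the third coordinate while $u_i=(x_i,y_i)$ stays fixed. Thus each \EMPH{height vector} $z\in\mathbb R^n$ defines a shortest-path drawing $\Gamma(z)$, and $\Gamma(z^\circ)=\Gamma$. Inequalities between vectors are meant coordinatewise. Faces and their types always refer to $\Gamma$.

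For an edge $ij$, let $[ij]=x_iy_j-x_jy_i$. This number is non-zero, and it is positive exactly when the edge runs east from $i$ to $j$. For a face $f=(i,j,k)$, define
\[
 \vol_f(z)=\det\begin{pmatrix}x_i&y_i&z_i\\x_j&y_j&z_j\\x_k&y_k&z_k\end{pmatrix}
 =[jk]\,z_i+[ki]\,z_j+[ij]\,z_k
 \qquad\text{and}\qquad
 D_f=[ij]\,[jk]\,[ki].
\]
If $f$ is non-polar with apex $i$, then $u_i=a_fu_j+b_fu_k$ for some $a_f,b_f>0$, and a row operation gives
\begin{equation}
 \vol_f(z)=[jk]\,(z_i-a_fz_j-b_fz_k),
 \label{Eq:vol}
\end{equation}
where $[jk]>0$ for an up-face and $[jk]<0$ for a down-face. In both cases $\vol_f(z^\circ)>0$. Counting westward edges shows that $D_f>0$ for the north face (which has none) and for every up-face (which has two).

If $u=su_j+tu_k$ is non-zero, with $s,t\ge0$, we call $sz_j+tz_k$ the \EMPH{height of edge $jk$ over $u$}. It specifies where that edge of $\Gamma(z)$ meets the longitude in direction $u$.

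\begin{lemma}
\label{L:stack}
Suppose the longitude in direction $u$, followed southward in $\Gamma$, enters a non-polar face $f$ through edge $e$ and leaves it through edge $e'$. Then for every $z$, the height of $e$ over $u$ minus the height of $e'$ over $u$ equals $c\cdot\vol_f(z)$, where $c>0$ does not depend on $z$.
\end{lemma}

\begin{proof}
The difference is linear in $z$. It vanishes whenever $\vol_f(z)=0$, because then both edges lie in one non-vertical plane through the origin. So it is a constant multiple of $\vol_f(z)$, and setting $z=z^\circ$ shows that the constant is positive.
\end{proof}

% ----------------------------------------------------------------------
\section{The Optimal Basis}
\label{S:basis}

Erickson and Howard's linear program is
\begin{equation}
 \begin{array}{r@{\quad}l@{\qquad}l}
 \text{maximize}&\sum_i z_i\\[0.5ex]
 \text{subject to}&z_i=-1&\text{for each vertex $i$ of the north face,}\\[0.5ex]
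 &\vol_f(z)\ge0&\text{for each non-polar face $f$,}
 \end{array}
 \label{Eq:LP}
\end{equation}
and their linear system, which by $(*)$ has $n$ equations, is
\begin{equation}
 \begin{array}{l@{\qquad}l}
 z_i=-1&\text{for each vertex $i$ of the north face,}\\[0.5ex]
 \vol_f(z)=0&\text{for each down-face $f$.}
 \end{array}
 \label{Eq:Sys}
\end{equation}

\begin{lemma}
\label{L:negative}
Every feasible point $z$ of \eqref{Eq:LP} satisfies $z<0$.
\end{lemma}

\begin{proof}
Walk from the north pole to vertex $i$ along its longitude in $\Gamma$. The first edge we meet bounds the north face, so its height over $u_i$ is negative. By Lemma~\ref{L:stack}, the heights of the edges we meet never increase, and the last of these heights is $z_i$.
\end{proof}

\begin{lemma}
\label{L:identity}
For all $z,w\in\mathbb R^n$, summing over all faces of $\Gamma$, we have
\begin{equation}
 \sum_f\frac{\vol_f(z)\,\vol_f(w)}{D_f}=0.
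 \label{Eq:identity}
\end{equation}
\end{lemma}

\begin{proof}
The sum is linear in $w$, and the coefficient of $w_i$ is the sum of $\vol_f(z)/([ij][ki])$ over the faces $f=(i,j,k)$ around $i$. To evaluate it, apply a linear map of determinant $1$ to the $xy$-plane so that $u_i=(1,0)$. Then subtract a multiple of the $x$-coordinates from the $z$-coordinates so that $z_i=0$. Neither step changes any bracket or volume. Now
\[
 \frac{\vol_f(z)}{[ij]\,[ki]}=\frac{y_jz_k-y_kz_j}{-y_jy_k}=\frac{z_j}{y_j}-\frac{z_k}{y_k}.
\]
As $(j,k)$ runs through the consecutive pairs of neighbors of $i$, these terms telescope to zero.
\end{proof}

\begin{lemma}
\label{L:up}
If $z\le0$ and $\vol_f(z)=0$ for every down-face $f$, then $\vol_f(z)\ge0$ for every up-face $f$.
\end{lemma}

\begin{proof}
Call an up-face \emph{bad} if $\vol_f(z)<0$. Let $w_i=z_i$ if $i$ is the apex of a bad face, and let $w_i=0$ otherwise, so that $z\le w\le0$. We check the sign of each term of \eqref{Eq:identity}.
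\begin{itemize}
\item Each down-face contributes $0$, by hypothesis.
\item The south face contributes $0$, because $w$ vanishes on its vertices by $(*)$.
\item The north face has positive brackets, so $\vol_f(z)\le0$ and $\vol_f(w)\le0$. Its term is non-negative.
\item If an up-face is not bad, then $w$ vanishes at its apex by $(*)$, so \eqref{Eq:vol} gives $\vol_f(w)\ge0$. Its term is non-negative.
\item If an up-face is bad, then $w=z$ at its apex and $w\ge z$ on its base, so \eqref{Eq:vol} gives $\vol_f(w)\le\vol_f(z)<0$. Its term is positive.
\end{itemize}
The terms sum to zero, so no face is bad.
\end{proof}

\begin{theorem}[{Erickson and Howard \cite[Theorem 5.3]{eh}}]
\label{Th:basis}
Every optimal solution of linear program \eqref{Eq:LP} solves linear system \eqref{Eq:Sys}. More strongly, for every feasible point $z$ there is a feasible point $z^*\ge z$ that solves \eqref{Eq:Sys}.
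\end{theorem}

\begin{proof}
Using $(*)$, define $T\colon\mathbb R^n\to\mathbb R^n$ by
\[
 (Tz)_i=\begin{cases}
 -1&\text{if $i$ is a vertex of the north face,}\\
 a_fz_j+b_fz_k&\text{if $i$ is the apex of the down-face $f=(i,j,k)$.}
 \end{cases}
\]
This map is continuous, preserves order, and sends non-positive vectors to non-positive vectors. By \eqref{Eq:vol}, its fixed points are the solutions of \eqref{Eq:Sys}.

Let $z$ be feasible. Then $z\le Tz$ by \eqref{Eq:vol}, and $z\le0$ by Lemma~\ref{L:negative}, so
\[
 z\le Tz\le T^2z\le\cdots\le0.
\]
This sequence converges to a fixed point $z^*$ with $z\le z^*\le0$, and Lemma~\ref{L:up} shows that $z^*$ is feasible. If $z$ is optimal, then $\sum_iz^*_i\le\sum_iz_i$, which forces $z=z^*$.
\end{proof}

% ----------------------------------------------------------------------
\section{Sinking}
\label{S:sink}

We now turn to the algorithmic consequences. Formally, $\Gamma$ is sinkable if there is a continuous path of height vectors from $z^\circ$ to a negative vector along which $\Gamma(z)$ is always an embedding. For completeness, we first prove that \eqref{Eq:LP} captures this property.

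\begin{lemma}[{Erickson and Howard \cite[Lemma 5.1]{eh}}]
\label{L:sink}
$\Gamma$ is sinkable if and only if \eqref{Eq:LP} is feasible. Given a feasible point, we can compute a sinking morph in $O(n)$ time.
\end{lemma}

\begin{proof}
If every non-polar face has positive volume at $z$, then by Lemma~\ref{L:stack} the points of the graph on each longitude stay distinct and in their original order, so $\Gamma(z)$ is an embedding. If a non-polar face has volume zero, then its apex lies on its base, so $\Gamma(z)$ is not an embedding. Thus a path starting at $z^\circ$ is a morph exactly when all non-polar volumes stay positive.

Suppose $z$ is feasible. Non-polar volumes are positive at $(1-t)z^\circ+tz$ for all $0\le t<1$. By Lemma~\ref{L:negative} this vector is negative when $t$ is close enough to $1$, and one pass over the vertices finds such a $t$.

Conversely, suppose a sinking morph ends at $z<0$. The north face has negative volume at $z$, so its three vertex vectors are independent. We can therefore choose $\alpha,\beta,\gamma$ so that $z'_i=\alpha x_i+\beta y_i+\gamma z_i$ equals $-1$ at those three vertices. Every face satisfies $\vol_f(z')=\gamma\vol_f(z)$. Both volumes are negative for the north face, so $\gamma>0$, and hence $z'$ is feasible.
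\end{proof}

\begin{theorem}
\label{Th:nonsingular}
If $\Gamma$ is sinkable, then system \eqref{Eq:Sys} is non-singular, and its solution is the unique optimal solution of \eqref{Eq:LP}.
\end{theorem}

\begin{proof}
Let $z$ be feasible, and choose $\varepsilon>0$ so small that $w=z+\varepsilon z^\circ$ is negative. Each down-face $f=(i,j,k)$ with apex $i$ has $\vol_f(w)>0$, so $a_f|w_j|+b_f|w_k|<|w_i|$.

Suppose $h\ne0$ solves the homogeneous version of \eqref{Eq:Sys}, and let $m>0$ be the maximum of $|h_i|/|w_i|$. A vertex $i$ attaining the maximum is not on the north face, where $h$ vanishes, so it is the apex of a down-face $f=(i,j,k)$. We reach the contradiction
\[
 |h_i|\le a_f|h_j|+b_f|h_k|\le m\bigl(a_f|w_j|+b_f|w_k|\bigr)<m|w_i|=|h_i|.
\]
Thus \eqref{Eq:Sys} has a unique solution. By Theorem~\ref{Th:basis}, this solution is feasible and dominates every feasible point.
\end{proof}

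Let $\omega>2$ be any exponent such that $n\times n$ matrices can be multiplied in $O(n^\omega)$ time. Like Erickson and Howard, we work on a real RAM and use Alon and Yuster's extension~\cite{ay} of nested dissection~\cite{lrt}: \emph{if $M$ is a non-singular real $n\times n$ matrix, and the graph that joins $i\ne j$ whenever $M_{ij}\ne0$ or $M_{ji}\ne0$ is planar, then $Mz=b$ can be solved in $O(n^{\omega/2})$ time.}

\begin{corollary}
In $O(n^{\omega/2})$ time, we can decide whether $\Gamma$ is sinkable and, if it is, compute a sinking morph.
\end{corollary}

\begin{proof}
Write \eqref{Eq:Sys} as $z=Tz$. Its support graph is a subgraph of $\Gamma$ and hence planar. Run the solver, stopping it if it fails or exceeds its time bound. If it returns a feasible point of \eqref{Eq:LP}, which we can test in $O(n)$ time, then Lemma~\ref{L:sink} supplies the morph. In every other case $\Gamma$ is not sinkable, by Theorem~\ref{Th:nonsingular}.
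\end{proof}

Our proof also shows that up-faces are irrelevant to whether $\Gamma$ can be sunk.

\begin{corollary}
\label{C:down}
$\Gamma$ is sinkable if and only if some $z<0$ satisfies $\vol_f(z)\ge0$ for every down-face $f$.
\end{corollary}

\begin{proof}
Necessity follows from Lemmas~\ref{L:sink} and~\ref{L:negative}. For sufficiency, scale $z$ so that $z_i\le-1$ on the north face. Then $z\le Tz$ and $z\le0$, which is all that the proof of Theorem~\ref{Th:basis} needs to produce a feasible point.
\end{proof}

For example, direct an arc from each base vertex of each down-face to its apex, and suppose the resulting graph is acyclic. Substitution in topological order then solves \eqref{Eq:Sys} and produces negative heights, so $\Gamma$ is sinkable. This is Awartani and Henderson's shelling theorem~\cite{ah}, with its hypothesis in the equivalent form given in \cite[Lemma~3.1]{eh}.

% ----------------------------------------------------------------------
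\section{Conjectures and Open Problems}

The main question raised by Erickson and Howard, whether every triangulation has a sinkable rotation, is not settled here. Neither is their conjecture that a triangulation with no edge longer than $\pi/2$ is sinkable. Corollary~\ref{C:down} may help with both, since it replaces the construction of an embedding with the search for positive numbers $r_i$ satisfying one inequality $r_i\ge a_fr_j+b_fr_k$ per down-face. It would also be interesting to know whether identity \eqref{Eq:identity}, which holds for every generic choice of poles, says anything about how sinkability changes as the poles move.

% ----------------------------------------------------------------------
\end{document}
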